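\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title[A Bishop type inequality for convex boundaries]{A Bishop type inequality and dimension-free area estimates for convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Bishop type inequality for the convex boundary of a compact manifold with nonnegative or positive Ricci curvature. After averaging over the center, the boundary area in a ball of any radius is at most $25/2$ times the area of a totally geodesic ball of that radius in the model space. The constant depends neither on the dimension nor on the volume. As an application, Wang's conjecture for $n$-manifolds with $\Ric\geq n-1$ holds up to a factor less than $8$ in every dimension. We also estimate the boundary area by the diameter when $\Ric\geq0$.
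\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(M,\overline g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\geq3$ with nonempty boundary $\Sigma$. We write $d$ for the distance in $M$, $\nu$ for the outward unit normal, and
\[
h(X,Y)=\overline g(\overline\nabla_X\nu,Y),\qquad X,Y\in T\Sigma,
\]
for the second fundamental form. The boundary is called \textit{convex} if $h\geq0$. The symbol $|\cdot|$ denotes the Riemannian measure of a manifold in its own dimension, and $\mathbb S^l$ and $\mathbb B^l$ are the $l$-dimensional unit sphere and Euclidean unit ball.

Bishop's inequality estimates the volume of a ball in $M$ from a lower bound on the Ricci curvature. It cannot be applied to $\Sigma$, because the Gauss equation expresses the Ricci curvature of $\Sigma$ through sectional curvatures of $M$, and these are not controlled. For surfaces the difficulty does not arise. A convex boundary of a surface with curvature at least $1$ has length at most $2\pi$, a result which goes back to Toponogov (see \cite{HW}). In \cite[Conjecture 3]{Wang}, Wang proposed the following extension, together with the corresponding rigidity of the hemisphere.

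\begin{conj}
If $\Ric\geq(n-1)\overline g$ and $\Sigma$ is convex, then $|\Sigma|\leq|\mathbb S^{n-1}|$.
\end{conj}

Using Reilly's formula \cite{Reilly} as in the work of Choi and Wang \cite{CW}, he showed that $\lambda_1(\Sigma)\geq(n-1)/2$. Combined with Hersch's inequality, this gave the following result.

\begin{thmA}[\cite{Wang}]
If $n=3$, $\Ric\geq2\overline g$ and $\Sigma$ is convex, then $|\Sigma|\leq8\pi$.
\end{thmA}

Hersch's inequality is special to surfaces, so this proof does not extend to $n\geq4$. Moreover, the expected sharp bound $\lambda_1(\Sigma)\geq n-1$ has recently been disproved by Li and Zhao \cite{LZ}.

The conjecture is known under additional hypotheses. Hang and Wang \cite{HW} proved that $M$ is the hemisphere if $\Sigma$ is isometric to $\mathbb S^{n-1}$. The inequality holds if the sectional curvature is at least $1$ (see \cite{Wang}), and Petrunin \cite{Petrunin} proved it for Alexandrov spaces, solving a problem of Lytchak.

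Under a Ricci bound alone, Bru\`e, Naber and Semola \cite{BNS} estimated the boundary measure of noncollapsed $\mathrm{RCD}$ spaces. Their constant is not explicit, and it depends on the dimension and on a lower bound for the volume. The question of removing the dependence on the volume is discussed by Deng and Kapovitch \cite{DK}. Small volumes cannot be ignored in Wang's conjecture, since the intersection of two hemispheres of $\mathbb S^n$ has boundary area $|\mathbb S^{n-1}|$ however thin it is.

In this paper we show that the convex boundary does satisfy Bishop's inequality, at every scale and up to an absolute constant, once we average over the center. For $k\in\{0,1\}$, put
\[
\sn t=\begin{cases}t,&k=0,\\ \sin t,&k=1,\end{cases}
\qquad\qquad
\pi_k=\begin{cases}\infty,&k=0,\\ \pi,&k=1.\end{cases}
\]
The weight in the average is the distance to the boundary, $\rho=d(\cdot,\Sigma)$.

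\begin{thm}\label{bishop}
Let $k\in\{0,1\}$. Suppose that $\Ric\geq(n-1)k\,\overline g$ and that $\Sigma$ is convex. Then, for every Borel function $\phi\geq0$,
\begin{equation}\label{main}
\frac{\int_M\rho(y)\int_\Sigma\phi(d(x,y))\,dA(x)\,dV(y)}{\int_M\rho\,dV}
\leq\frac{25}{2}\,|\mathbb S^{n-2}|\int_0^{\pi_k}\phi(t)\,\frac{\sn^{n-1}t}{t}\,dt.
\end{equation}
In particular, the $\rho$-weighted average of $|\Sigma\cap B_r(y)|$ is at most $25/2$ times the volume of a ball of radius $r$ in the simply connected $(n-1)$-dimensional space form of curvature $k$.
\end{thm}

The choice $k=1$ and $\phi=1$ leads to the following estimate.

\begin{thm}\label{sphere}
If $\Ric\geq(n-1)\overline g$ and $\Sigma$ is convex, then
\[
|\Sigma|\leq\frac{25}{\pi}\,|\mathbb S^{n-1}|<8\,|\mathbb S^{n-1}|.
\]
\end{thm}

\begin{rem}
Theorem \ref{sphere} falls short of Wang's conjecture. We do not obtain the constant $1$, and for $n=3$ Theorem A is stronger. What Theorem \ref{sphere} determines, in all dimensions at once, is the supremum of $|\Sigma|$ up to a factor less than $8$.
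\end{rem}

For nonnegative Ricci curvature, Theorem \ref{bishop} gives an isodiametric estimate.

\begin{thm}\label{diam}
If $\Ric\geq0$, $\Sigma$ is convex and $M$ has diameter $D$, then
\[
|\Sigma|\leq\frac{25}{2}\,|\mathbb B^{n-1}|\,D^{n-1}.
\]
\end{thm}

To prove Theorem \ref{bishop}, we consider the minimizing geodesics of length $t$ issuing from $\Sigma$, and the cosine $c$ of their angle with the inward normal. We estimate two integrals over these geodesics, one with a factor $1/c$ and one with a factor $c$. Both turn out to be controlled by $\int_M\rho\,dV$, and the Cauchy--Schwarz inequality then eliminates $c$. The use of Santal\'o's formula on sets of minimizing directions follows Croke \cite{Croke}. Two estimates with opposite dependence on an angle are also balanced in Nazarov's work \cite{Nazarov} on the Gaussian perimeter of convex sets in $\mathbb R^n$.

The paper is arranged as follows. Section 2 recalls the facts from comparison geometry that we need. In Section 3 we derive a differential inequality on $\Sigma$, which gives the estimate with the factor $1/c$. In Section 4 we obtain the estimate with the factor $c$ from the Heintze--Karcher comparison. Theorem \ref{bishop} and Theorem \ref{sphere} are proved in Section 5. Section 6 contains the proof of Theorem \ref{diam} and an application to totally geodesic hypersurfaces. A regularity argument is deferred to the Appendix.

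\section{Preliminaries}
From now on $M$ satisfies the hypotheses of Theorem \ref{bishop}. We write $\langle\cdot,\cdot\rangle$ for the metric. Barred operators refer to $M$ and unbarred ones to $\Sigma$. We use the notation
\[
m=n-1,\qquad \ct=\frac{\sn'}{\sn},\qquad \omega=|\mathbb S^{n-1}|,\qquad
\kappa=\frac{|\mathbb S^{n-2}|}{|\mathbb S^{n-1}|},\qquad \R=\int_M\rho\,dV.
\]
Note that $\ct t\leq1/t$ on $(0,\pi_k)$ and that $\int_0^\pi\sin^{m-1}t\,dt=1/\kappa$.

\subsection{Averages on the unit sphere}
\hfill\\
\par Let $d\xi$ be the rotation invariant \emph{probability} measure on the unit sphere $S_yM$. For a unit vector $X$, the function $\xi\mapsto\langle\xi,X\rangle$ has distribution $\kappa(1-z^2)^{(n-3)/2}dz$ on $[-1,1]$. Hence
\begin{equation}\label{moments}
\int\langle\xi,X\rangle\,d\xi=0,\qquad
\int\langle\xi,X\rangle^2d\xi=\frac1n,\qquad
\int\langle\xi,X\rangle_+\,d\xi=\frac\kappa m.
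\end{equation}
If $Z$ is a standard Gaussian vector in $\mathbb R^n$, then $(2\pi)^{-1/2}=\mathbb E(Z_1)_+=\frac\kappa m\mathbb E|Z|$. Since $\mathbb E|Z|\leq\sqrt n$, we have
\begin{equation}\label{kappa}
\frac{m}{\kappa\sqrt n}\leq\sqrt{2\pi}.
\end{equation}

We will use the following elementary fact twice. If $0\leq\theta\leq\Lambda$ is an integrable function on $[0,\infty)$, then
\begin{equation}\label{bathtub}
\left(\int_0^\infty\theta(z)\,dz\right)^2\leq2\Lambda\int_0^\infty z\,\theta(z)\,dz.
\end{equation}
Indeed, the left side equals $2\int_0^\infty\theta(z)\int_0^z\theta(z')\,dz'\,dz$.

\subsection{Minimizing geodesics and their Jacobians}
\hfill\\
\par Since $\Sigma$ is convex, any two points of $M$ are joined by a minimizing geodesic contained in $M$. For interior points see \cite{BCGS}, and for boundary points take a limit.

A geodesic of $M$ which contains an interior point is nowhere tangent to $\Sigma$. To see this, note that $\overline\nabla^2\rho\leq0$ along $\Sigma$, so that $\overline\nabla^2\rho\leq C\rho\,\overline g$ near $\Sigma$. Along a geodesic $\gamma$, the function $u=\rho\circ\gamma\geq0$ therefore satisfies $u''\leq Cu$ where it is small. It follows that the set $\{u=u'=0\}$ is open and closed. Thus such a geodesic can meet $\Sigma$ only at its endpoints, and it does so transversally.

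Let $SM^\circ$ be the unit tangent bundle of the interior, with the measure $d\xi\,dV$. Let
\[
S^+\Sigma=\{\xi\in S_xM:\ x\in\Sigma,\ c(\xi)>0\},\qquad c(\xi)=-\langle\xi,\nu\rangle,
\]
with the measure $d\sigma=d\xi\,dA$. For $\xi\in SM^\circ\cup S^+\Sigma$, let $\gamma_\xi$ be the geodesic with initial velocity $\xi$. Let $\tau(\xi)\leq\pi_k$ be the largest time up to which $\gamma_\xi$ stays in $M$ and is minimizing. If $J(\xi,t)$ is the volume density in geodesic polar coordinates, we define
\[
j(\xi,t)=\frac{J(\xi,t)}{\sn^mt}\quad\text{for }0<t<\tau(\xi).
\]
We set $j(\xi,t)=0$ if $t\geq\tau(\xi)$, and also if $\xi$ is based on $\Sigma$ and does not belong to $S^+\Sigma$. For every $y\in M$, including boundary points, and every Borel function $F\geq0$, polar coordinates give
\begin{equation}\label{polar}
\int_MF\,dV=\omega\int_0^{\pi_k}\int_{S_yM}F(\gamma_\xi(t))\,j(\xi,t)\sn^mt\,d\xi\,dt.
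\end{equation}

By Bishop's comparison theorem, $0\leq j\leq1$ and $j(\xi,t)$ is nonincreasing in $t$. The Jacobian of a geodesic segment does not change when the segment is reversed, as the Wronskian of two Jacobi tensors is constant. So $j$ does not decrease when a segment is shortened at its initial point either:
\begin{equation}\label{shorten}
j(\dot\gamma_\xi(r),s)\geq j(\xi,r+s),\qquad 0<r<\tau(\xi),\ s>0.
\end{equation}

The geodesic flow preserves $d\xi\,dV$. The map $(\xi,s)\mapsto\dot\gamma_\xi(s)$, defined for $\xi\in S^+\Sigma$ and $0<s<\tau(\xi)$, is injective. By Santal\'o's formula \cite{Santalo,Croke} it pulls $d\xi\,dV$ back to $c\,ds\,d\sigma$. Hence, for $F\geq0$,
\begin{equation}\label{santalo}
\int_{S^+\Sigma}c(\xi)\int_0^{\tau(\xi)}F(\dot\gamma_\xi(s))\,ds\,d\sigma\leq\int_{SM^\circ}F\,d\xi\,dV.
\end{equation}

\subsection{A Heintze--Karcher type inequality}
\hfill\\
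\par The next lemma compares an integral over $M$ with one over $\Sigma$.

\begin{lem}\label{HK}
If $v\geq0$ is an $L$-Lipschitz function on $M$, then
\[
\int_Mv\,dV\leq\left(2\R\int_\Sigma v^2\,dA\right)^{1/2}+L\R.
\]
\end{lem}
\begin{proof}
Let $\Theta(x,s)$ be the Jacobian of the map $(x,s)\mapsto\exp_x(-s\nu)$ before the cut locus of $\Sigma$, and let $\Theta=0$ afterwards. Since $\Ric\geq0$ and $\operatorname{tr}h\geq0$, the Heintze--Karcher comparison \cite{HK} gives $0\leq\Theta\leq1$. Put $w(x)=\int_0^\infty\Theta(x,s)\,ds$. By \eqref{bathtub},
\[
\int_\Sigma w^2dA\leq2\int_\Sigma\int_0^\infty s\,\Theta\,ds\,dA=2\R.
\]
On the other hand,
\[
\int_Mv\,dV\leq\int_\Sigma\int_0^\infty(v(x)+Ls)\,\Theta\,ds\,dA=\int_\Sigma vw\,dA+L\R.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{A differential inequality on the boundary}
\subsection{The distance from an interior point}
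\hfill\\
\par Fix an interior point $y$, and let $\ell=d(y,\cdot)|_\Sigma$. Suppose that $\ell$ is differentiable at $x$, and that $\xi\in S^+\Sigma$ is the initial velocity of a minimizing geodesic from $x$ to $y$. The first variation formula gives
\[
\sqrt{1-|\nabla\ell|^2}=c(\xi).
\]
We denote this function on $\Sigma$ by $c$ as well. The minimizing geodesics from $y$ to $\Sigma$ form a compact family, and each is transversal to $\Sigma$. Therefore $c\geq c_0>0$, with $c_0$ depending on $y$.

The Ricci bound does not control $\Delta\ell$ pointwise, because $\Delta\ell$ omits the normal component of the Hessian. The following nonlinear operator recovers that component.

\begin{prop}\label{diffineq}
In the sense of distributions on $\{\ell<\pi_k\}\subset\Sigma$,
\begin{equation}\label{lorentz}
\divv\left(\frac{\nabla\ell}{\sqrt{1-|\nabla\ell|^2}}\right)\leq\frac{m\ct\ell}{\sqrt{1-|\nabla\ell|^2}}.
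\end{equation}
\end{prop}
\begin{proof}
Let $r$ be a smooth function near a point of $\Sigma$, with $|\overline\nabla r|=1$. Along $\Sigma$ write $\overline\nabla r=T+c\nu$, where $T=\nabla r$, and assume that $c>0$. From $\overline\nabla^2r(\overline\nabla r,\cdot)=0$ we obtain
\[
\overline\nabla^2r(T,T)=c^2\,\overline\nabla^2r(\nu,\nu).
\]
Since $\nabla^2r=\overline\nabla^2r-c\,h$ on $T\Sigma$ and $c^2=1-|T|^2$, it follows that
\begin{equation}\label{smooth}
c\,\divv\frac{\nabla r}{c}
=\Delta r+\frac{\nabla^2r(T,T)}{c^2}
=\overline\Delta r-c\operatorname{tr}h-\frac{h(T,T)}{c}
\leq\overline\Delta r.
\end{equation}
By the Laplacian comparison theorem, this proves \eqref{lorentz} wherever $d(y,\cdot)$ is smooth. The cut locus is treated in the Appendix.
\end{proof}

\begin{cor}\label{flux}
For every continuous function $\phi\geq0$ with compact support in $(0,\pi_k)$,
\begin{equation}\label{fluxineq}
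\int_{\{\ell<\pi_k\}}\frac{\phi(\ell)}{\sn^m\ell}\left(\frac1c-c\right)dA
\leq m\,\|\phi\|_{L^1}\int_{\{\ell<\pi_k\}}\frac{c}{\ell\sn^m\ell}\,dA.
\end{equation}
\end{cor}
\begin{proof}
Let $\Phi(t)=\int_t^{\pi_k}\phi$. Since $\ell\geq\rho(y)>0$, the function $\Phi(\ell)\sn^{-m}\ell$ is Lipschitz. It is nonnegative and has compact support in $\{\ell<\pi_k\}$. Testing \eqref{lorentz} with it, we get
\[
\int\frac{\phi(\ell)+m\Phi(\ell)\ct\ell}{\sn^m\ell}\cdot\frac{1-c^2}{c}\,dA
\leq\int\frac{m\Phi(\ell)\ct\ell}{c\sn^m\ell}\,dA.
\]
So the left side of \eqref{fluxineq} is at most $m\int c\,\Phi(\ell)\ct\ell\,\sn^{-m}\ell\,dA$. Finally, we have $\Phi(\ell)\ct\ell\leq\|\phi\|_{L^1}/\ell$.
\end{proof}

\subsection{Averaging over the interior point}
\hfill\\
\par For $\xi\in S^+\Sigma$, let $u_\xi(s)=\rho(\gamma_\xi(s))$ for $0\leq s\leq\tau(\xi)$. This is a nonnegative Lipschitz function with $u_\xi(0)=0$. We define
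\[
G(t)=\int_{S^+\Sigma}\frac{u_\xi(t)^2}{c(\xi)}\,j(\xi,t)\,d\sigma,
\]
where the integrand is zero if $t\geq\tau(\xi)$.

\begin{prop}\label{Gbound}
For almost every $t\in(0,\pi_k)$, we have $G(t)\leq(1+2\sqrt3)\,\kappa\R$.
\end{prop}
\begin{proof}
Put
\[
G_0(t)=\int_{S^+\Sigma}c\,u_\xi(t)^2j(\xi,t)\,d\sigma,\qquad
Q=\int_{S^+\Sigma}c\int_0^{\tau(\xi)}\frac{u_\xi(s)^2}{s}\,ds\,d\sigma.
\]
Multiply \eqref{fluxineq} by $\rho(y)^2$ and integrate over $y\in M$. We exchange the order of integration and use \eqref{polar} at the boundary point. As $j\leq1$, this gives
\[
\int_0^{\pi_k}\phi\,(G-G_0)\,dt\leq m\,\|\phi\|_{L^1}\,Q.
\]
Since $\phi$ is arbitrary,
\begin{equation}\label{GQ}
G(t)\leq G_0(t)+mQ\qquad\text{for almost every }t.
\end{equation}

The function $\rho$ is differentiable almost everywhere, with $|\overline\nabla\rho|=1$. By \eqref{santalo}, we have $u_\xi'(s)=\langle\overline\nabla\rho,\dot\gamma_\xi(s)\rangle$ for almost every $(\xi,s)$. For $t<\tau(\xi)$ we have $u_\xi(t)^2\leq2\int_0^{\tau(\xi)}u_\xi\,(u_\xi')_+\,ds$. Thus \eqref{santalo} and \eqref{moments} yield
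\begin{equation}\label{G0}
G_0(t)\leq2\int_{SM^\circ}\rho\,\langle\overline\nabla\rho,\xi\rangle_+\,d\xi\,dV=\frac{2\kappa}{m}\R.
\end{equation}

To estimate $Q$ we use an inequality of Hardy type. Let $\alpha>0$, and write $u=u_\xi$ and $z=u/s$. Then
\[
\frac{u^2}{s}+\alpha\left(\frac{u^3}{s}\right)'
=u\left[(1+3\alpha u')z-\alpha z^2\right]
\leq\frac{u\,(1+3\alpha u')^2}{4\alpha}.
\]
The function $u^3/s$ is nonnegative and tends to zero as $s\to0$, so its derivative has a nonnegative integral over $(0,\tau(\xi))$. Using \eqref{santalo} and \eqref{moments} again, we find
\[
Q\leq\frac1{4\alpha}\int_{SM^\circ}\rho\left(1+3\alpha\langle\overline\nabla\rho,\xi\rangle\right)^2d\xi\,dV
=\frac{1+9\alpha^2/n}{4\alpha}\,\R.
\]
The choice $\alpha=\sqrt n/3$ gives $Q\leq3\R/(2\sqrt n)$. Together with \eqref{GQ} and \eqref{G0}, this shows that
\[
G(t)\leq\left(\frac2m+\frac{3m}{2\kappa\sqrt n}\right)\kappa\R.
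\]
If $n=3$, then $\kappa=1/2$ and the factor in parentheses equals $1+2\sqrt3$. If $n\geq4$, then by \eqref{kappa} it is at most $\frac23+\frac32\sqrt{2\pi}<4.43<1+2\sqrt3$.
\end{proof}

\section{Long minimizing geodesics issuing from the boundary}
In this section we estimate the nonincreasing function
\[
b(t)=\int_{S^+\Sigma}c(\xi)\,j(\xi,t)\,d\sigma.
\]

\begin{prop}\label{bbound}
For every $t\in(0,\pi_k)$, we have
\[
b(t)\leq(18+12\sqrt2)\,\frac{\kappa\R}{t^2}.
\]
\end{prop}

For the proof we introduce
\[
e(y,t)=\int_{S_yM}j(\xi,t)\,d\xi\in[0,1],\qquad a(t)=\int_Me(y,t)\,dV(y).
\]
Thus $e(y,t)$ is the ratio of the area of the distance sphere about $y$ to its model value. The first lemma says that $b$ controls the boundary values of $e$, and that $b$ is in turn controlled by the decay of $a$.

\begin{lem}\label{ab}
For $0<s<t<\pi_k$, the following inequalities hold:
\begin{equation}\label{eb}
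\int_\Sigma e(x,t)^2\,dA(x)\leq2\kappa\,b(t),
\end{equation}
\begin{equation}\label{decay}
\int_s^tb(r)\,dr\leq a(s)-a(t).
\end{equation}
\end{lem}
\begin{proof}
Fix $x\in\Sigma$. Since $n\geq3$ and $j\leq1$, the image of the measure $j(\xi,t)\,d\xi$ under $\xi\mapsto c(\xi)$ has density at most $\kappa$ on $[0,1]$. By \eqref{bathtub},
\[
e(x,t)^2\leq2\kappa\int_{S_xM}c(\xi)\,j(\xi,t)\,d\xi.
\]
Integration over $\Sigma$ proves \eqref{eb}.

Next, consider the subsets of $SM^\circ$ given by
\begin{align*}
E_1&=\{\dot\gamma_\xi(t-s):\ \xi\in SM^\circ,\ \tau(\xi)>t\},\\
E_2&=\{\dot\gamma_\xi(r):\ \xi\in S^+\Sigma,\ 0<r<\min\{t-s,\tau(\xi)\}\}.
\end{align*}
They are disjoint. Indeed, the backward geodesic from a vector in $E_1$ stays in the interior for time $t-s$, whereas the one from a vector in $E_2$ reaches $\Sigma$ before that time. By \eqref{shorten}, the invariance of the measure and Santal\'o's formula,
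\[
\int_{E_1}j(\xi,s)\,d\xi\,dV\geq a(t),\qquad
\int_{E_2}j(\xi,s)\,d\xi\,dV\geq\int_0^{t-s}b(r+s)\,dr.
\]
The sum of the left sides is at most $a(s)$, which proves \eqref{decay}.
\end{proof}

In order to apply Lemma \ref{HK}, we average $e$ in the radius. Define
\[
v(y,t)=\frac{2}{t^2}\int_0^ts\,e(y,s)\,ds=\int_0^12\lambda\,e(y,\lambda t)\,d\lambda.
\]

\begin{lem}\label{lip}
For $0<t<\pi_k/2$, the function $v(\cdot,t)$ is $(2\kappa/t)$-Lipschitz on $M$.
\end{lem}
\begin{proof}
Let $K$ be a Lipschitz function with compact support in $(0,\pi_k)$, and put $\psi=K/\sn^m$. By \eqref{polar},
\[
v_K(y):=\int_0^{\pi_k}K(s)\,e(y,s)\,ds=\frac1\omega\int_M\psi(d(y,z))\,dV(z).
\]
Hence $v_K$ is Lipschitz on all of $M$. We differentiate under the integral sign and use \eqref{polar} once more. For almost every $y$ and every unit vector $X\in T_yM$, we get
\[
\langle\overline\nabla v_K,X\rangle
=-\int_0^{\pi_k}(K'-mK\ct)(s)\int_{S_yM}\langle\xi,X\rangle\,j(\xi,s)\,d\xi\,ds.
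\]
As $0\leq j\leq1$, the inner integral has absolute value at most $\kappa/m$, by \eqref{moments}. Thus
\[
\operatorname{Lip}(v_K)\leq\frac\kappa m\int_0^{\pi_k}|K'-mK\ct|\,ds.
\]

Now let $K(s)=2s/t^2$ on $[2\varepsilon,t-\varepsilon]$, and extend it linearly to zero on $[\varepsilon,2\varepsilon]$ and on $[t-\varepsilon,t]$. These two intervals contribute $o(1)$ and $2/t+o(1)$, respectively, to the last integral. On $(0,t)$ we have $0\leq s\ct s\leq1$. Since $m\geq2$, this implies $|1-ms\ct s|\leq m-1$. So the middle interval contributes at most $2(m-1)/t$. Altogether, $\operatorname{Lip}(v_K)\leq2\kappa/t+o(1)$. As $\varepsilon\to0$, the functions $v_K$ converge to $v(\cdot,t)$ uniformly on $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bbound}]
For $0<t<\pi_k/2$, set
\[
f(t)=\frac{1}{\kappa\R}\int_Mv(y,t)\,dV(y)=\frac1{\kappa\R}\int_0^12\lambda\,a(\lambda t)\,d\lambda.
\]
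The function $f$ is bounded and locally Lipschitz. By \eqref{decay}, for almost every $t$,
\[
-\kappa\R\,f'(t)\geq\int_0^12\lambda^2\,b(\lambda t)\,d\lambda.
\]
The Cauchy--Schwarz inequality and \eqref{eb} then give
\begin{align*}
\int_\Sigma v(x,t)^2dA&\leq\int_0^14\lambda^2\int_\Sigma e(x,\lambda t)^2dA\,d\lambda\\
&\leq8\kappa\int_0^1\lambda^2\,b(\lambda t)\,d\lambda\leq-4\kappa^2\R\,f'(t).
\end{align*}
Combining this with Lemma \ref{HK} and Lemma \ref{lip}, we arrive at the Riccati type inequality
\begin{equation}\label{riccati}
f(t)\leq\sqrt{-8f'(t)}+\frac2t.
\end{equation}

Let $F(t)=tf(t)$, and let $\beta=6+4\sqrt2$ be the larger root of $(\beta-2)^2=8\beta$. At almost every point where $F>\beta$, inequality \eqref{riccati} implies
\[
tF'=F+t^2f'\leq F-\frac{(F-2)^2}{8}<0.
\]
Since $F(t)\to0$ as $t\to0$, it follows that $F\leq\beta$ on $(0,\pi_k/2)$.

Finally, let $t\in(0,\pi_k)$. As $b$ is nonincreasing, \eqref{decay} shows that $a(s)\geq(t-s)\,b(t)$ for $s<t$. Consequently,
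\[
\frac{2\beta}{t}\,\kappa\R\geq\kappa\R\,f\left(\frac t2\right)
\geq b(t)\int_0^12\lambda\left(t-\frac{\lambda t}{2}\right)d\lambda=\frac{2t}{3}\,b(t).
\]
Thus $b(t)\leq3\beta\kappa\R/t^2$, as claimed.
\end{proof}

\section{Proofs of Theorem \ref{bishop} and Theorem \ref{sphere}}
\begin{proof}[Proof of Theorem \ref{bishop}]
Define
\[
P(t)=\int_{S^+\Sigma}u_\xi(t)\,j(\xi,t)\,d\sigma.
\]
By Fubini's theorem and \eqref{polar}, applied at the points of $\Sigma$,
\begin{equation}\label{fubini}
\int_M\rho(y)\int_\Sigma\phi(d(x,y))\,dA(x)\,dV(y)=\omega\int_0^{\pi_k}\phi(t)\,P(t)\sn^mt\,dt.
\end{equation}
The Cauchy--Schwarz inequality gives $P(t)^2\leq b(t)\,G(t)$. Moreover,
\[
(18+12\sqrt2)(1+2\sqrt3)<34.98\cdot4.465<156.25=\left(\frac{25}{2}\right)^2.
\]
Therefore Proposition \ref{Gbound} and Proposition \ref{bbound} imply
\[
P(t)\leq\frac{25}{2}\cdot\frac{\kappa\R}{t}\qquad\text{for almost every }t\in(0,\pi_k).
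\]
We insert this into \eqref{fubini} and divide by $\R$. As $\omega\kappa=|\mathbb S^{n-2}|$, we obtain \eqref{main}. For the last assertion, let $\phi$ be the characteristic function of $[0,r)$ and use $\sn^{n-1}t\leq t\sn^{n-2}t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
We apply \eqref{main} with $k=1$ and $\phi=1$, and symmetrize the integral under $t\mapsto\pi-t$. This gives
\[
|\Sigma|\leq\frac{25}{2}\,\omega\kappa\int_0^\pi\frac{\sin^mt}{t}\,dt
=\frac{25}{2}\,\omega\kappa\int_0^\pi\frac{\pi\sin t}{2t(\pi-t)}\,\sin^{m-1}t\,dt.
\]
By the elementary inequality $\sin t\leq4t(\pi-t)/\pi^2$ on $[0,\pi]$, the fraction in the last integral is at most $2/\pi$. Since $\int_0^\pi\sin^{m-1}t\,dt=1/\kappa$, we conclude that $|\Sigma|\leq25\,\omega/\pi$.
\end{proof}

\section{Other area estimates}
We first prove the estimate in terms of the diameter.

\begin{proof}[Proof of Theorem \ref{diam}]
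Take $k=0$ in \eqref{main}, and let $\phi$ be the characteristic function of $[0,D]$. The left side equals $|\Sigma|$, and the right side equals
\[
\frac{25}{2}\,|\mathbb S^{n-2}|\,\frac{D^{n-1}}{n-1}=\frac{25}{2}\,|\mathbb B^{n-1}|\,D^{n-1}.\qedhere
\]
\end{proof}

Theorem \ref{sphere} also has a consequence for manifolds without boundary.

\begin{cor}
Let $N$ be a closed connected manifold of dimension $n\geq3$ with $\Ric\geq n-1$. Then every closed, connected, embedded, totally geodesic hypersurface $S\subset N$ satisfies $|S|\leq\frac{25}{\pi}|\mathbb S^{n-1}|$.
\end{cor}
\begin{proof}
Cutting $N$ along $S$ produces a compact manifold with at most two components. Its boundary is totally geodesic and has total area $2|S|$. Now apply Theorem \ref{sphere} to each component.
\end{proof}

\begin{rem}
We have not optimized the constant $25/2$ in Theorem \ref{bishop}, but it cannot be replaced by a number smaller than $2$. Let $\mathbb T$ be a flat $(n-1)$-torus with injectivity radius greater than $r$, and let $M=\mathbb T\times[0,\varepsilon]$. As $\varepsilon\to0$, the area $|\Sigma\cap B_r(y)|$ tends to $2\,|\mathbb B^{n-1}|\,r^{n-1}$, uniformly in $y$. In particular, for $k=0$ the right side of \eqref{main} has the optimal order in both $r$ and $n$.
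\end{rem}

\section*{Appendix}
Here we complete the proof of Proposition \ref{diffineq}, using Calabi's barriers \cite{Calabi}. We regard $M$ as a domain in a closed Riemannian manifold $\widetilde M$. No curvature condition is needed outside $M$.

Let $x\in\Sigma$, and let $\gamma:[0,L]\to M$ be a minimizing geodesic from $y$ to $x$. For $0<\varepsilon<L$, put $q=\gamma(\varepsilon)$. Since $\gamma$ is minimizing, $q$ and $x$ are not conjugate along $\gamma$. Using the corresponding local inverse of the exponential map, we define
\[
r_\varepsilon(z)=\varepsilon+|\exp_q^{-1}z|
\]
near $x$. This function is smooth, $|\overline\nabla r_\varepsilon|=1$, and $r_\varepsilon(x)=\ell(x)$. As $\gamma$ meets $\Sigma$ only at $x$ and is transversal there, the nearby geodesics from $q$ to points of $\Sigma$ lie in $M$. Hence $\ell\leq r_\varepsilon$ on $\Sigma$ near $x$. The Laplacian comparison along $\gamma$ gives
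\[
\overline\Delta r_\varepsilon(x)\leq m\ct(L-\varepsilon).
\]

First take $\varepsilon=L-\delta$, where $\delta>0$ is fixed and smaller than both $\rho(y)$ and the injectivity radius of $\widetilde M$. The Hessians of these barriers at $x$ are bounded independently of $x$. Thus $\ell$ is semiconcave on $\Sigma$, and by Alexandrov's theorem it is twice differentiable almost everywhere.

Let $x$ be such a point, with $\ell(x)<\pi_k$. For every $\varepsilon$, we have $\nabla\ell=\nabla r_\varepsilon$ and $\nabla^2\ell\leq\nabla^2r_\varepsilon$ at $x$. We apply \eqref{smooth} to $r_\varepsilon$ and let $\varepsilon\to0$. This gives
\begin{equation}\label{ae}
\mathcal E:=\frac{\Delta\ell}{c}+\frac{\nabla^2\ell(\nabla\ell,\nabla\ell)}{c^3}\leq\frac{m\ct\ell}{c}
\qquad\text{almost everywhere on }\{\ell<\pi_k\}.
\end{equation}

It remains to pass from \eqref{ae} to the distributional inequality. Let $\eta\geq0$ be a Lipschitz function with compact support in $\{\ell<\pi_k\}$. By a partition of unity, we may assume that the support lies in one coordinate chart. Let $\ell_i$ be standard mollifications of $\ell$ in this chart. Since $c\geq c_0$ and $\ell$ is semiconcave, there are constants $\vartheta<1$ and $C$ such that
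\[
|\nabla\ell_i|\leq\vartheta,\qquad\nabla^2\ell_i\leq C
\]
on the support of $\eta$, for all large $i$. The first and second derivatives of $\ell_i$ converge almost everywhere to the pointwise derivatives of $\ell$. Therefore the functions
\[
\mathcal E_i=\divv\left(\frac{\nabla\ell_i}{\sqrt{1-|\nabla\ell_i|^2}}\right)
\]
are uniformly bounded above and converge almost everywhere to $\mathcal E$. By dominated convergence, Fatou's lemma and \eqref{ae},
\[
-\int_\Sigma\frac{\langle\nabla\eta,\nabla\ell\rangle}{c}\,dA
=\lim_{i\to\infty}\int_\Sigma\eta\,\mathcal E_i\,dA
\leq\int_\Sigma\eta\,\mathcal E\,dA
\leq\int_\Sigma\eta\,\frac{m\ct\ell}{c}\,dA.
\]
This is \eqref{lorentz}.

\end{document}
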